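\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\mes}{\operatorname{mes}}

\begin{document}
\title[Sharp $L_p$-estimates of singular integrals]{Sharp $L_p$-estimates of singular integrals related to arbitrary additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for arbitrary time-measurable L\'evy generators, the parabolic Littlewood--Paley inequality holds in $L_p$, $2\le p<\infty$, if and only if it holds in $L_2$. The $L_p$-constant is at most $C\sqrt p$ times the $L_2$-constant, where $C$ is absolute, and this order is optimal. No smoothness, scaling or upper bound of the symbol is assumed.
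\end{abstract}

\maketitle

\section{Introduction}

Let $\eta(dt,dv)$ be a compensated Poisson measure on $[0,\infty)\times U$ with intensity $\Pi(dv)dt$. Consider the Cauchy problem
\begin{equation}\label{spde}
du(t,x)=L_tu(t,x)\,dt+\int_Ug(t,x,v)\,\eta(dt,dv),\qquad u(0,\cdot)=0,
\end{equation}
where $g$ is predictable and each $L_t$ generates a L\'evy process in $\R^d$. For stable-like $L_t$ of order $\alpha\in(0,2]$, this is a model for the Zakai equation with jumps. If $\psi(t,\xi)$ is the symbol of $L_t$ and $T_{s,t}$ is the Fourier multiplier $\exp\int_s^t\psi(r,\xi)dr$, then
\[
u(t)=\int_0^t\int_UT_{s,t}g(s,\cdot,v)\,\eta(ds,dv).
\]
Write $\partial^\alpha=-(-\Delta)^{\alpha/2}$ and let $p\ge2$. By \cite[Corollary 2]{MP}, the moment $\mathbf E\int_0^T|\partial^\alpha u(t)|_p^pdt$ is at most $C(p)\mathbf E(I_1+I_2)$, where
\begin{align*}
I_1&=\int_0^T\!\!\int\Big(\int_0^t\!\int_U|\partial^\alpha T_{s,t}g(s,x,v)|^2\Pi(dv)ds\Big)^{p/2}dxdt,\\
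I_2&=\int_0^T\!\!\int_0^t\!\int\!\!\int_U|\partial^\alpha T_{s,t}g(s,x,v)|^p\Pi(dv)dxdsdt.
\end{align*}
The difficult term is $I_1$. It is controlled by the parabolic Littlewood--Paley inequality
\begin{equation}\label{LP}
\Big|\Big(\int_{-\infty}^t|\partial^{\alpha/2}T_{s,t}g(s,x)|_V^2ds\Big)^{1/2}\Big|_{L_p(dtdx)}\le N|g|_{L_p(\R^{d+1},V)},
\end{equation}
in which $V$ is a Hilbert space.

Krylov \cite{Kr} proved such an inequality for the Laplacian, and I.~Kim and K.-H.~Kim \cite{KK1} for the fractional Laplacian. Mikulevicius and Pragarauskas \cite[Proposition 2]{MP} proved (\ref{LP}) for L\'evy measures $m(t,y)|y|^{-d-\alpha}dy$. They assumed that
\begin{equation}\label{ell}
\re\psi(t,\xi)\le-\mu|\xi|^\alpha,\qquad \mu>0,
\end{equation}
and that $m$ is $0$-homogeneous in $y$, with $[d/2]+2$ bounded derivatives on the unit sphere.

Later results cover subordinate Brownian motions \cite{KKK}, time-dependent symbols with $[d/2]+1$ derivatives, not necessarily of L\'evy type \cite{KK2}, and rough time-independent L\'evy measures with two-sided scaling \cite{MPh}. These proofs rest on kernel estimates, and their constants depend on $d$. The method of \cite{NVW} applies to time-independent operators with a bounded $H^\infty$-calculus of angle less than $\pi/2$. A random shift of $x$ allows one to add any L\'evy generator to an operator for which the estimate is known (cf.\ \cite{Zh}), but this requires an inequality between L\'evy measures rather than symbols. For the deterministic equation, Dong and Ryu \cite{DR} recently treated singular time-measurable L\'evy measures under upper and lower bounds of order $\alpha$. The preprint \cite{New} also concerns stochastic maximal regularity; we have not seen its text and make no comparison with it.

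In this paper we prove that (\ref{ell}) alone implies (\ref{LP}), for any L\'evy generators $L_t$, with
\[
N=C\sqrt{p/\mu},\qquad C\text{ an absolute constant}.
\]
The order $\sqrt p$ is exact for every operator considered in \cite{MP}. More generally, we replace $\partial^{\alpha/2}$ by an arbitrary L\'evy generator and find the necessary and sufficient condition for the inequality. It is the same for all $p\ge2$, and also for the mixed norms $L_q(L_p)$, $q>2$.

The closest result on the constant is due to Lai, Li and Li \cite{LLL}. They obtained the order $\sqrt p$ for the classical $g$-function of a symmetric submarkovian semigroup, using contractivity for complex time, which is not available here. Two devices used below also occur in their paper: the entropy of a function shifted by a constant, and the passage to $L_p$ from an exponential bound that retains the $L_2$-norm. We also use the classical reverse martingale representation (see \cite{St}) and dyadic truncations (see \cite{BCLS}). The main new step is Lemma \ref{trunc}, in which the maximum principle turns an inequality between symbols into a weighted inequality. It takes the place of all kernel estimates.

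The results are stated in Section 2. The main one is proved in Section 3. Section 4 deals with mixed norms, and Section 5 with $I_2$.

\section{Notation, function spaces and main results}

\subsection{Notation}

We write $\F f(\xi)=\int e^{-i(\xi,x)}f(x)dx$ and denote Lebesgue measure by $\mes$. Except in Proposition \ref{p3}, Remark \ref{rspde} and Section 5, the letters $C,c$ denote positive absolute constants.

A probability measure $\pi$ on $\R^d$ is identified with the operator $\pi f(x)=\int f(x+y)\pi(dy)$, so that products are convolutions. This operator is the multiplier $\hat\pi(\xi)=\int e^{i(\xi,y)}\pi(dy)$, and its adjoint is $\check\pi f(x)=\int f(x-y)\pi(dy)$. For Hilbert-valued $f$ we set
\begin{equation}\label{var}
\Var_\pi f(x)=\pi|f|^2(x)-|\pi f(x)|^2=\min_z\int|f(x+y)-z|^2\pi(dy).
\end{equation}

A \emph{L\'evy symbol} is a function of the form
\[
i(b,\xi)-(B\xi,\xi)+\int\big[e^{i(\xi,y)}-1-i(\xi,y)1_{|y|\le1}\big]\nu(dy),
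\]
where $b\in\R^d$, $B\ge0$, $\nu\ge0$ and $\int(1\wedge|y|^2)\nu(dy)<\infty$. We use the following standard facts (see \cite{BF,Sa}). A continuous function $\psi$ with $\psi(0)=0$ is a L\'evy symbol if and only if $-\psi$ is negative definite, and if and only if $e^{r\psi}$ is a characteristic function for all $r>0$. In this case $\re\psi\le0$ and $|\psi(\xi)|\le2(1+|\xi|^2)\sup_{|\xi'|\le1}|\psi(\xi')|$.

\subsection{Function spaces}

Unless stated otherwise, $V\ne\{0\}$ is a separable complex Hilbert space; real spaces are handled by complexification. We denote by $|\cdot|_p$ the $L_p$-norm over $\R^d$ or $\R^{d+1}$, and put $|g|_{q,p}=(\int|g(t,\cdot)|_p^qdt)^{1/q}$. Let $\mathcal D$ consist of the finite sums of functions $1_I(t)f(x)v$, where $I$ is a bounded interval, $f$ is a Schwartz function and $v\in V$.

Fix $\phi\in C_0^\infty(\R^d)$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{j\in\Z}\phi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\F\varphi_j=\phi(2^{-j}\cdot)$ for $j\ge1$, and $\F\varphi_0=1-\sum_{j\ge1}\F\varphi_j$. The Besov norm is given by $|f|^p_{B^\beta_{pp}(V)}=\sum_{j\ge0}2^{j\beta p}|\varphi_j*f|_p^p$.

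\subsection{Main results}

The only standing assumption is the following.

\medskip
\textbf{L.} (i) For each $t\in\R$, $\psi(t,\cdot)$ is a L\'evy symbol. It is measurable in $t$, and $\sup_{|\xi|\le1}|\psi(t,\xi)|$ is locally integrable in $t$.

(ii) $\sigma=(\sigma_1,\dots,\sigma_l)$ is a finite family of L\'evy symbols.
\medskip

Under \textbf{L}, the integral $\int_s^t\psi(r,\xi)dr$ is a L\'evy symbol. Hence $T_{s,t}$ is a probability measure, and $T_{s,t}=T_{r,t}T_{s,r}$ for $s\le r\le t$. Set $\Lambda f=\F^{-1}[\sigma\F f]$ and
\[
Gg(t,x)=\Big(\int_{-\infty}^t|\Lambda T_{s,t}g(s,x)|^2ds\Big)^{1/2}.
\]
Possible choices of $\Lambda$ are $\partial^{\alpha/2}$, the gradient, and $-(-L)^{1/2}$ for any L\'evy generator $L$.

Let $N_{q,p}\in[0,\infty]$ be the best constant in $|Gg|_{q,p}\le N_{q,p}|g|_{q,p}$, $g\in\mathcal D$, and let $N_p=N_{p,p}$. When the constant is finite, the inequality extends by density. Define
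\begin{gather*}
a_{s,t}(\xi)=-\int_s^t\re\psi(r,\xi)dr,\\
\kappa=\sup\big\{(t-s)|\sigma(\xi)|^2:\ s<t,\ \xi\in\R^d,\ a_{s,t}(\xi)\le1\big\}.
\end{gather*}

\begin{proposition}\label{p1}
Let \textbf{L} hold and $2\le p<\infty$. Then
\begin{equation}\label{main}
c\sqrt\kappa\le N_p\le C\sqrt{p\kappa}.
\end{equation}
In particular, $cN_2\le N_p\le C\sqrt p\,N_2$. If $0<\kappa<\infty$, $g\in\mathcal D$ and $|g|\le1$, then
\begin{equation}\label{tail}
\mes\{Gg>\lambda\}\le C\kappa\lambda^{-2}e^{-c\lambda^2/\kappa}|g|_2^2,\qquad\lambda>0.
\end{equation}
If $\Lambda=\partial^{\alpha/2}$ and $\re\psi(t,\xi)\ge-K|\xi|^\alpha$, then $N_p\ge c\sqrt{p/K}$.
\end{proposition}

If $\re\psi(t,\xi)\le-\mu|\sigma(\xi)|^2$, then $\kappa\le1/\mu$. This gives the following statement.

\begin{corollary}\label{cor}
Under \textbf{L}(i) and (\ref{ell}), inequality (\ref{LP}) holds for all $2\le p<\infty$ with $N=C\sqrt{p/\mu}$.
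\end{corollary}

Apply the corollary to $1_{[a,b]}(I-\Delta)^{\beta/2}g$ and to $1_{[a,b]}\varphi_j*g$. We obtain the Sobolev and Besov estimates of \cite[Proposition 2]{MP} with the constant $C\sqrt{p/\mu}$. The smoothness and boundedness assumption \textbf{A} of that paper is replaced by the local integrability in \textbf{L}(i).

\begin{remark}
Let $0<\alpha<2$ and let $e_1(t),\dots,e_d(t)$ be any measurable orthonormal frame. The symbol
\[
\psi(t,\xi)=\sum_{i=1}^d\sum_{k\in\Z}2^{-k\alpha}\big[\cos\big(2^k(e_i(t),\xi)\big)-1\big],
\]
a rotating version of an example in \cite{DR}, satisfies (\ref{ell}). Any symbol obeying \textbf{L}(i), of any order, may be added to it. Next, let $\psi$ be any time-independent L\'evy symbol and $\sigma=-|\re\psi|^{1/2}$. Then $\kappa\le1$, even if the semigroup is not analytic.
\end{remark}

\begin{proposition}\label{p2}
Let \textbf{L} hold, $2\le p<\infty$ and $2<q<\infty$. Then $N_{q,p}\ge c\sqrt\kappa$ and
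\[
N_{q,p}^2\le C\kappa q\quad\text{if }q\ge p,\qquad N_{q,p}^2\le C\kappa\frac{pq}{q-2}\quad\text{if }q<p.
\]
\end{proposition}

The order $\sqrt q$ of $N_{q,p}$ for $q\ge p$ is optimal by Lemma \ref{lower}. We do not claim that the bound for $q<p$ is optimal.

The estimate of $I_2$ is much easier, and related bounds for dyadic blocks are known (see \cite{CZZ}). We include it to show that smoothness is not needed in \cite[Proposition 1]{MP} either.

\begin{proposition}\label{p3}
Let \textbf{L} hold with $\Lambda=\partial^{\alpha/2}$ and $\kappa<\infty$. Let $1<p<\infty$, $\beta\in\R$ and $T<\infty$. Suppose that either $V=L_p(U,\Pi)$, or $V$ is any Banach space and $\re\psi(t,\xi)\ge-K|\xi|^\alpha$. Then for all $s$
\[
\int_s^{s+T}\Big(\sum_{j\ge0}2^{j\beta}|\varphi_j*T_{s,t}f|_p\Big)^pdt\le C|f|^p_{B_{pp}^{\beta-\alpha/p}(V)},
\]
where $C$ depends on $d,\alpha,p,\kappa,T$ and, in the second case, on $K$.
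\end{proposition}

\begin{remark}\label{rspde}
For $\beta=\alpha$ the inner sum dominates $c|\partial^\alpha T_{s,t}f|_p$. Thus, under \textbf{L}(i) and (\ref{ell}) only, the solution of (\ref{spde}) satisfies, for $p\ge2$,
\[
\mathbf E\int_0^T|\partial^\alpha u|_p^pdt\le C\,\mathbf E\int_0^T\Big(|\partial^{\alpha/2}g|^p_{L_p(\R^d,L_2(U))}+|g|^p_{B^{\alpha-\alpha/p}_{pp}(L_p(U))}\Big)dt
\]
with $C=C(d,\alpha,p,\mu,T)$.
\end{remark}

\section{Proof of Proposition \ref{p1}}

\subsection{Auxiliary results}

We begin with the lower bounds.

\begin{lemma}\label{lower}
For $2\le p,q<\infty$ we have $N_{q,p}\ge c\sqrt\kappa$. If $\Lambda=\partial^{\alpha/2}$ and $\re\psi(t,\xi)\ge-K|\xi|^\alpha$, then $N_{q,p}\ge c\sqrt{q/K}$.
\end{lemma}

\begin{proof}
Let $\xi(s)$ be a step function on a bounded interval $I$. Take
\[
g_\delta(s,x)=1_I(s)e^{i(\xi(s),x)}\zeta(\delta x)v,
\]
where $\zeta\ne0$ is a Schwartz function and $|v|=1$. By Fourier inversion and dominated convergence,
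\[
|\Lambda T_{s,t}g_\delta(s,x/\delta)|\to1_I(s)|\sigma(\xi(s))|e^{-a_{s,t}(\xi(s))}|\zeta(x)|\quad\text{as }\delta\to0.
\]
Fatou's lemma gives
\begin{equation}\label{test}
\Big|\Big(\int_{I\cap(-\infty,t)}|\sigma(\xi(s))|^2e^{-2a_{s,t}(\xi(s))}ds\Big)^{1/2}\Big|_{L_q(dt)}\le N_{q,p}(\mes I)^{1/q}.
\end{equation}
Take $I=[s_0,t_0]$ and a constant $\xi$ with $a_{s_0,t_0}(\xi)\le1$. Restricting $t$ to the right half of $I$, we get $2eN_{q,p}\ge(t_0-s_0)^{1/2}|\sigma(\xi)|$. This is the first claim.

For the second, let $n=\lceil q\rceil$ and $I=[-1,-2^{-n})$. Choose $\xi(s)$ with $K|\xi(s)|^\alpha=2^k$ on $[-2^{1-k},-2^{-k})$, $1\le k\le n$. For $0<t<2^{-n}$ and $s\in I$ we have $a_{s,t}(\xi(s))\le3$. Hence (\ref{test}) yields $N_{q,p}\ge e^{-3}\sqrt{n/K}\,2^{-n/q}\ge c\sqrt{q/K}$.
\end{proof}

We now make two reductions for the upper bounds. If $\kappa=0$, then $\sigma=0$. So we may assume that $0<\kappa<\infty$ and divide $\sigma$ by $\sqrt\kappa$.

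Next, replace each $\sigma_i$ by
\[
\frac{n\sigma_i}{n-\sigma_i}=n\Big(\int_0^\infty ne^{-nr}e^{r\sigma_i}dr-1\Big).
\]
The integral is a characteristic function. The new symbol does not exceed $\sigma_i$ in modulus, and it tends to $\sigma_i$ as $n\to\infty$. For $g\in\mathcal D$ the corresponding functions $\Lambda T_{s,t}g(s,x)$ converge pointwise, so all our upper bounds pass to the limit by Fatou's lemma.

Therefore, until the end of Section 4, we assume that
\begin{equation}\label{red}
\kappa\le1,\qquad\Lambda_if(x)=\int[f(x+y)-f(x)]\nu_i(dy),\quad1\le i\le l,
\end{equation}
with finite measures $\nu_i\ge0$. Then $\sigma$ is bounded and $G$ is defined on all of $L_p$. We work with Borel representatives.

If $(t-s)|\sigma(\xi)|^2>1$, then $a_{s,t}(\xi)>1$. Dividing $[s,t]$ into equal parts, we find that
\begin{equation}\label{decay}
a_{s,t}(\xi)\ge(t-s)|\sigma(\xi)|^2-1
\end{equation}
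for all $s<t$. Since $\int_0^\infty(1\wedge e^{2-2r})dr=3/2$, Plancherel's theorem gives
\begin{equation}\label{L2}
|Gg|_2^2\le\tfrac32|g|_2^2.
\end{equation}

\begin{lemma}\label{symb}
Let $s\in\R$, $t_j=s+2^j$ for $j\in\Z$, and let $n\ge2^j\sup|\sigma|^2$ be a positive integer. Define the probability measure $\pi$ by $\hat\pi=\exp\big(n^{-1}\int_{t_{j-1}}^{t_j}\psi(r,\cdot)dr\big)$. Then
\[
2^j|\sigma|^2\le16n(1-|\hat\pi|^2)+16\sum_{k\ge1}2^{-k}\big(1-|\hat T_{t_j,t_{j+k}}|^2\big).
\]
\end{lemma}

\begin{proof}
Let $y=2^j|\sigma(\xi)|^2\le n$. If $y\ge4$, then $a_{t_{j-1},t_j}\ge y/4$ by (\ref{decay}). Hence $n(1-|\hat\pi|^2)\ge n(1-e^{-y/(2n)})\ge y/4$.

If $0<y<4$, choose $k\ge1$ with $4\le2^ky<8$. Then $(t_{j+k}-t_j)|\sigma|^2\ge2$, so $a_{t_j,t_{j+k}}\ge1$. The $k$-th term of the sum is therefore at least $2^{-k-1}\ge y/16$.
\end{proof}

\begin{lemma}\label{trunc}
Suppose that $\sum_kc_k(1-|\hat\pi_k|^2)\ge|\sigma|^2$ for some numbers $c_k\ge0$ and probability measures $\pi_k$. Let $u\in L_2(\R^d,V)$ with $|u|\le1$. Let $w>0$ be bounded and differ from a constant by an $L_2$-function. Then for any functions $w_k\ge0$
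\[
\int|\Lambda u|^2w^2\le96\sum_kc_k\Big[\int w_k^2\Var_{\pi_k}u+\iint|w(x+y)-w_k(x)|^2\pi_k(dy)dx\Big].
\]
\end{lemma}

\begin{proof}
Put $\chi_m(r)=(r-2^m)^+\wedge2^m$, $m\in\Z$. These functions are nondecreasing, and their sum is $r$ for $r\ge0$. Hence
\begin{equation}\label{chi}
\sum_m\chi_m(r)^2\le r^2,\qquad\sum_m|\chi_m(r)-\chi_m(r')|^2\le|r-r'|^2.
\end{equation}
Let $v_m=\chi_m(w)$. At a point $x$ with $w(x)\ge2^{m+1}$, the function $v_m$ takes its largest value $2^m$. At such a point
\begin{align*}
|2^m\Lambda_iu(x)-\Lambda_i(uv_m)(x)|&=\Big|\int u(x+y)\,[2^m-v_m(x+y)]\,\nu_i(dy)\Big|\\
&\le\int[2^m-v_m(x+y)]\,\nu_i(dy)=|\Lambda_iv_m(x)|.
\end{align*}
Choosing $m$ with $2^{m+1}\le w(x)<2^{m+2}$, we see that everywhere
\begin{equation}\label{point}
|\Lambda u|^2w^2\le32\sum_m\big(|\Lambda(uv_m)|^2+|\Lambda v_m|^2\big).
\end{equation}

By Plancherel's theorem, $\int|\Lambda f|^2\le\sum_kc_k\int\Var_{\pi_k}f$ for $f\in L_2$. Neither side changes when a constant is added to $f$. So the inequality applies to both $f=v_m$ and $f=uv_m$.

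In (\ref{var}) take $z=\chi_m(w_k(x))$ for $f=v_m$, and $z=\chi_m(w_k(x))\pi_ku(x)$ for $f=uv_m$. Since $|u|\le1$, we get
\begin{multline*}
\Var_{\pi_k}(uv_m)(x)+\Var_{\pi_k}v_m(x)\le2\chi_m(w_k(x))^2\Var_{\pi_k}u(x)\\
+3\int|\chi_m(w(x+y))-\chi_m(w_k(x))|^2\pi_k(dy).
\end{multline*}
It remains to sum over $m$ and use (\ref{chi}) and (\ref{point}).
\end{proof}

The last term in Lemma \ref{trunc} will be controlled by entropy. Fix $\eps\in(0,1/2]$ and let
\[
\Phi(r)=r\ln(r/\eps)-r+\eps,\quad r\ge\eps,\qquad\Ent H=\int_{\R^d}\Phi(H)dx.
\]
The function $\Phi$ is convex and nonnegative, and $\Phi(\eps)=0$. Since $\ln z\ge1-1/z$,
\[
\Phi(r)-\Phi(r')-\Phi'(r')(r-r')=2r\ln\sqrt{r/r'}-r+r'\ge(\sqrt r-\sqrt{r'})^2.
\]
So every bounded random variable $Y\ge\eps$ satisfies
\begin{equation}\label{jensen}
\mathbf E\big(\sqrt Y-\sqrt{\mathbf EY}\big)^2\le\mathbf E\Phi(Y)-\Phi(\mathbf EY).
\end{equation}
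In particular, if $H\ge\eps$ is bounded and $H-\eps\in L_1(\R^d)$, then
\begin{equation}\label{hell}
\iint\big|\sqrt{\check\pi H(x+y)}-\sqrt{H(x)}\big|^2\pi(dy)dx\le\Ent H-\Ent\check\pi H.
\end{equation}

Finally, let $X_t$, $t\in\R$, be a c\`adl\`ag process with independent increments such that $X_t-X_s$ has law $T_{s,t}$ (see \cite[Theorems 9.7 and 11.5]{Sa}). On the product of $\R^d$ and its probability space, consider the measure $\Q=dx\otimes\mathbf P$ and the process $Z_t=x-X_t$. We write $\Q[\cdot]$ for the integral with respect to $\Q$, and set $\mathcal G_t=\sigma(Z_r:r\ge t)$.

For fixed $t$, the map $(x,\omega)\mapsto(Z_t,\omega)$ preserves $\Q$, and $Z_s=Z_t+(X_t-X_s)$. Therefore, for $s\le t$, nonnegative $f,F$ and nonnegative $\mathcal G_t$-measurable $Y$,
\begin{gather}
\Q[Yf(Z_s)]=\Q[Y\,T_{s,t}f(Z_t)],\label{mark}\\
\begin{split}
\Q[F(Z_s,Z_t)]&=\iint F(x+y,x)T_{s,t}(dy)dx\\
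&=\iint F(x,x-y)T_{s,t}(dy)dx.
\end{split}\label{law}
\end{gather}

\subsection{The estimate on a set of finite measure}

\begin{lemma}\label{key}
There is an absolute constant $C_0$ with the following property. If $g\in L_2(\R^{d+1},V)$, $|g|\le1$, $\Gamma\subseteq\R^{d+1}$ is a Borel set of finite measure and $0<\eps\le1/2$, then
\[
\int_\Gamma(Gg)^2dtdx\le C_0\big(\ln(1/\eps)\mes\Gamma+\eps|g|_2^2\big).
\]
\end{lemma}

\begin{proof}
$1^0$. \emph{The weights.} The operators $S_rh(t)=\check T_{t,t+r}h(t+r)$, $r\ge0$, form a semigroup on bounded Borel functions on $\R^{d+1}$. They are positive, and they preserve constants and the integral. Put
\[
h=\eps+1_\Gamma,\qquad H_j=2^{-j-1}\int_{2^j}^{3\cdot2^j}S_rh\,dr,\qquad e_j=\int\Ent H_j(t)\,dt,\quad j\in\Z.
\]
Then $\eps\le H_j\le1+\eps$, $H_j(t)-\eps\in L_1(\R^d)$ for every $t$, and
\begin{equation}\label{rec}
H_{j+1}=\tfrac12\big(S_{2^j}H_j+S_{3\cdot2^j}H_j\big).
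\end{equation}
By Jensen's inequality, $\delta_j:=e_j-e_{j+1}\ge0$ and $0\le e_j\le\Phi(1+\eps)\mes\Gamma$. Hence
\begin{equation}\label{sumd}
\sum_j\delta_j\le3\ln(1/\eps)\mes\Gamma.
\end{equation}

For fixed $s$ with $g(s)\in L_2$, write $t_j=s+2^j$ and $u_j=T_{s,t_j}g(s)$. If $t_{j+1}\le t<t_{j+2}$, then $|\Lambda T_{s,t}g(s)|^2\le T_{t_j,t}|\Lambda u_j|^2$, and $t-t_j$ runs over $[2^j,3\cdot2^j)$. Therefore
\begin{equation}\label{dyad}
\int_\Gamma(Gg)^2\le\int h\,(Gg)^2\le2\int\sum_j2^j\int|\Lambda u_j|^2H_j(t_j)\,dx\,ds.
\end{equation}

$2^0$. \emph{One time scale.} Let $W_j(t)=H_j(t,Z_t)^{1/2}$. For $k\ge0$ define the following nonnegative functions of $s$:
\begin{align*}
A_{j,k}&=\int H_{j+k}(t_{j+k})\big(T_{t_{j-1},t_{j+k}}|u_{j-1}|^2-|u_{j+k}|^2\big)dx,\\
B_{j,k}&=\Q\big[|W_j(t_j)-W_{j+k}(t_{j+k})|^2\big],\\
D_j&=\Ent H_j(t_j)-\Ent\check T_{t_{j-1},t_j}H_j(t_j).
\end{align*}
We claim that
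\begin{equation}\label{block}
2^j\int|\Lambda u_j|^2H_j(t_j)dx\le C\Big[D_j+\sum_{k\ge0}2^{-k}(A_{j,k}+B_{j,k})\Big].
\end{equation}

Take $n$ and $\pi$ from Lemma \ref{symb}, so that $\pi^n=T_{t_{j-1},t_j}$. For $0\le m\le n$ set
\[
f_m=\pi^mu_{j-1},\qquad h_m=\check\pi^{\,n-m}H_j(t_j).
\]
Then $\Ent h_m$ is nondecreasing in $m$, and $\Ent h_n-\Ent h_0=D_j$. Since $\Lambda u_j=\pi^{n-m}\Lambda f_m$, the left side of (\ref{block}) is at most $2^j\int|\Lambda f_m|^2h_m$ for each $m$.

For $0\le m<n$, we apply Lemma \ref{trunc} to $2^{j/2}\Lambda$, $u=f_m$ and $w=\sqrt{h_m}$, with
\begin{align*}
c_0&=16n,&\pi_0&=\pi,&w_0^2&=h_{m+1},\\
c_k&=16\cdot2^{-k},&\pi_k&=\pi^{n-m}T_{t_j,t_{j+k}},&w_k^2&=H_{j+k}(t_{j+k}),\quad k\ge1.
\end{align*}
Its hypothesis holds by Lemma \ref{symb}, because $|\hat\pi_k|\le|\hat T_{t_j,t_{j+k}}|$. We then average the resulting $n$ inequalities.

By (\ref{hell}), the bracket in Lemma \ref{trunc} for $k=0$ is at most
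\[
\int h_m|f_m|^2-\int h_{m+1}|f_{m+1}|^2+\Ent h_{m+1}-\Ent h_m.
\]
These expressions telescope to $A_{j,0}+D_j$, and the averaging cancels the factor $n$ in $c_0$.

Let $k\ge1$. We have $\pi_kf_m=u_{j+k}$ and $\pi_k|f_m|^2\le T_{t_{j-1},t_{j+k}}|u_{j-1}|^2$. So the first term in the bracket is at most $A_{j,k}$. In the second term write $y=y'+y''$, where $y'$ has law $\pi^{n-m}$ and $y''$ has law $T_{t_j,t_{j+k}}$. The integrand is at most
\[
2\big|\sqrt{h_m}(x+y''+y')-\sqrt{h_n}(x+y'')\big|^2+2\big|\sqrt{h_n}(x+y'')-w_k(x)\big|^2.
\]
By (\ref{hell}) and (\ref{law}), its integral is at most $2D_j+2B_{j,k}$. This proves (\ref{block}).

$3^0$. \emph{The terms $D_j$ and $B_{j,k}$.} By (\ref{rec}), $H_{j+1}$ is obtained from $S_{2^{j-1}}H_j$ by applying $\frac12(S_{2^{j-1}}+S_{5\cdot2^{j-1}})$. So Jensen's inequality gives
\begin{equation}\label{Dj}
\int D_j\,ds=e_j-\iint\Phi(S_{2^{j-1}}H_j)\,dtdx\le\delta_j.
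\end{equation}

Let $\|\cdot\|$ be the norm of $L_2(dt\otimes\Q)$, which is invariant under shifts of the argument $t$, and let $\tau=2^j$. By (\ref{rec}), $H_{j+1}(t,x)$ is the mean of $H_j(t+\rho,x-y)$, where $\rho$ equals $\tau$ or $3\tau$ with probability $1/2$, and $y$ has law $T_{t,t+\rho}$ given $\rho$. Applying (\ref{jensen}), integrating in $(t,x)$ and using (\ref{law}), we obtain
\[
\|W_j(\cdot+\tau)-W_{j+1}\|^2+\|W_j(\cdot+3\tau)-W_{j+1}\|^2\le2\delta_j.
\]
Consequently, any two neighbours in the list
\[
W_j(\cdot+\tau),\quad W_{j+1},\quad W_j(\cdot+3\tau),\quad W_{j+1}(\cdot+2\tau)
\]
are at distance at most $\sqrt{2\delta_j}$. Thus $\int B_{j,1}ds\le18\delta_j$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{Bj}
\sum_j\int B_{j,k}\,ds\le\sum_jk\sum_{i=j}^{j+k-1}18\delta_i=18k^2\sum_j\delta_j.
\end{equation}

$4^0$. \emph{The terms $A_{j,k}$.} For fixed $s$ put
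\[
Y_j=2^{-j-1}\int_{t_{j+1}}^{t_{j+2}}h(t,Z_t)dt,\qquad Y_j^*=\sup_{i\ge j}Y_i,\qquad b_j=\Q\big[Y_j^*|u_j(Z_{t_j})|^2\big].
\]
The variable $Y_j^*$ is bounded, $\mathcal G_{t_j}$-measurable and nonincreasing in $j$. By (\ref{law}), $\int H_j(t_j)f\,dx=\Q[Y_jf(Z_{t_j})]$ for $f\ge0$. The expression in parentheses in $A_{j,k}$ is nonnegative, so we may replace $Y_{j+k}$ by $Y^*_{j+k}$. Then (\ref{mark}) gives
\[
A_{j,k}\le\Q\big[Y_{j+k}^*|u_{j-1}(Z_{t_{j-1}})|^2\big]-b_{j+k}\le b_{j-1}-b_{j+k}.
\]
Hence $\sum_jA_{j,k}\le(k+1)\sup_jb_j$.

Introduce the one-sided maximal function
\[
M(s)=\sup_{r>0}\frac1r\int_s^{s+r}1_\Gamma(t,Z_t)dt\le1.
\]
Then $Y_j^*\le\eps+2M(s)$. Since $|u_j|^2\le T_{s,t_j}|g(s)|^2$, another application of (\ref{mark}) shows that
\[
b_j\le\Q\big[(\eps+2M(s))|g(s,Z_s)|^2\big].
\]
F.~Riesz's inequality, applied on each path, gives
\[
\int\Q(M(s)>\lambda)\,ds\le\lambda^{-1}\int\Q[1_\Gamma(t,Z_t)]dt=\lambda^{-1}\mes\Gamma.
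\]
Using $M\le\eps+\int_\eps^11_{M>\lambda}d\lambda$ and $|g|\le1$, we conclude that
\begin{equation}\label{Aj}
\sum_j\int A_{j,k}\,ds\le(k+1)\big(3\eps|g|_2^2+2\ln(1/\eps)\mes\Gamma\big).
\end{equation}

Now insert (\ref{block}) into (\ref{dyad}) and apply (\ref{Dj}), (\ref{Bj}), (\ref{Aj}) and (\ref{sumd}). The series in $k$ converges, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

The lower bounds are contained in Lemma \ref{lower}. For the upper bounds we assume (\ref{red}).

$1^0$. Let $g\in L_2$, $|g|\le1$, and put $\Gamma=\{Gg>\lambda\}$ and $\eps=e^{-\lambda^2/(2C_0)}$. By (\ref{L2}), $\mes\Gamma\le\frac32\lambda^{-2}|g|_2^2$. If $\eps>1/2$, this already gives (\ref{tail}). If $\eps\le1/2$, then by Lemma \ref{key}
\[
\lambda^2\mes\Gamma\le\tfrac12\lambda^2\mes\Gamma+C_0\eps|g|_2^2,
\]
and (\ref{tail}) follows again. By homogeneity, there is an absolute $c_1>0$ such that, for $g\in L_2$ with $|g|\le R$,
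\begin{equation}\label{tail2}
\mes\{Gg>\lambda\}\le C\lambda^{-2}e^{-c_1\lambda^2/R^2}|g|_2^2.
\end{equation}

$2^0$. Let $p\ge4$ and $g\in L_2\cap L_p$. Given $\lambda>0$, set $\gamma=\lambda\sqrt{c_1/(16p)}$ and
\[
g_0=g1_{|g|>\gamma},\qquad g_k=g1_{4^{-k}\gamma<|g|\le4^{1-k}\gamma},\quad k\ge1.
\]
Then $Gg\le\sum_kGg_k$ almost everywhere. We estimate $\mes\{Gg_k>2^{-k}\lambda\}$ by (\ref{L2}) for $k=0$ and by (\ref{tail2}) for $k\ge1$. In the latter case the exponential factor is $e^{-p4^k}\le4^{-kp}$. Therefore
\[
\mes\{Gg>2\lambda\}\le C\lambda^{-2}\sum_{k\ge0}4^{k(1-p)}\int_{|g|>4^{-k}\gamma}|g|^2.
\]
Multiplying by $p\lambda^{p-1}$ and integrating in $\lambda$, we obtain
\[
2^{-p}|Gg|_p^p\le C\frac p{p-2}\Big(\frac{16p}{c_1}\Big)^{(p-2)/2}\sum_{k\ge0}4^{-k}|g|_p^p.
\]
Thus $|Gg|_p\le C\sqrt p\,|g|_p$.

For $2<p<4$ we use the Riesz--Thorin theorem. It applies because $Gg(t,x)$ is the $L_2(dr;V^l)$-norm of $\Lambda T_{t-r,t}g(t-r,x)$, $r>0$, which is linear in $g$. By approximation and Fatou's lemma, the estimate extends to all $g\in L_p$. This completes the proof. \qed

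\section{Proof of Proposition \ref{p2}}

The lower bound is in Lemma \ref{lower}, so we assume (\ref{red}). Let $g$ be a bounded measurable $L_p(\R^d,V)$-valued function of $t$ with compact support. Put
\[
f(t)=|g(t)|_p^2,\qquad F(t)=|Gg(t)|_p^2,\qquad m=p/2,\qquad n=q/2.
\]
By Proposition \ref{p1}, $|F|_m\le R|f|_m$ with $R=Cp$. The operator $\Lambda$ is bounded, and $T_{s,t}$ is strongly continuous in $t$ on $L_p$. Hence, by Minkowski's inequality, $F$ is bounded and continuous. It vanishes near $-\infty$.

$1^0$. Let $n>m$, $\lambda>0$ and $O=\{F>\lambda\}$. If $t$ belongs to a component $(t',t'')$ of $O$, then $F(t')=\lambda$ and
\[
Gg(t)^2\le T_{t',t}\big[Gg(t')^2\big]+G(1_Og)(t)^2.
\]
Taking $L_m(\R^d)$-norms, we get $F(t)-\lambda\le|G(1_Og)(t)|_p^2$. Therefore
\[
\int\big((F-\lambda)^+\big)^mdt\le R^m\int_{F>\lambda}f^mdt.
\]
Multiply by $(n-m)\lambda^{n-m-1}$ and integrate in $\lambda$. On the left keep only $\lambda\le(1-m/n)F$, and use $(1-m/n)^{n-m}\ge e^{-m}$. This gives
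\[
\Big(\frac m{en}\Big)^m\int F^ndt\le R^m\int f^mF^{n-m}dt.
\]
Since $F\in L_m\cap L_\infty$, H\"older's inequality yields
\begin{equation}\label{up}
|F|_n\le e\frac nmR|f|_n\le Cq|f|_n.
\end{equation}

$2^0$. Let $1<n<m$ and $g\in\mathcal D$, so that $f$ is a step function. Fix $\lambda>0$. By the rising sun lemma, there is a finite union $O$ of disjoint bounded intervals $(t',t'')$ such that $f\le\lambda$ almost everywhere off $O$ and, on each interval,
\[
r(s):=t'+\lambda^{-1}\int_{t'}^sf\,dt\ge s,\qquad r(t'')=t''.
\]
In particular $\lambda\mes O=\int_Of$, and hence $\mes O\le2\lambda^{-1}\int_{f>\lambda/2}f$.

Define $\tilde g=g$ off $O$. On each of the intervals define $\tilde g$ almost everywhere by
\[
\tilde g(r(s))=\big(\lambda/f(s)\big)^{1/2}T_{s,r(s)}g(s)\qquad\text{when }f(s)>0.
\]
Then $|\tilde g(r)|_p^2\le\lambda$ on $O$. For $t\ge t''$, the substitution $dr=\lambda^{-1}f(s)ds$ shows that
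\[
\int_{t'}^{t''}|\Lambda T_{r,t}\tilde g(r,x)|^2dr=\int_{t'}^{t''}|\Lambda T_{s,t}g(s,x)|^2ds.
\]
So $G\tilde g(t)=Gg(t)$ for $t\notin O$.

Apply (\ref{up}) to $\tilde g$ with $2m$ in place of $n$. By Chebyshev's inequality,
\begin{align*}
\mes\{F>2eR\lambda\}&\le\mes O+\lambda^{-2m}\int|\tilde g(r)|_p^{4m}dr\\
&\le4\lambda^{-1}\int_{f>\lambda/2}f\,dt+\lambda^{-2m}\int_{f\le\lambda}f^{2m}dt.
\end{align*}
Integration against $n\lambda^{n-1}d\lambda$ gives
\[
(2eR)^{-n}\int F^ndt\le\Big(\frac{2^{n+1}n}{n-1}+\frac n{2m-n}\Big)\int f^ndt.
\]
Thus $|F|_n\le Cp\frac q{q-2}|f|_n$, as required. \qed

\section{Proof of Proposition \ref{p3}}

We no longer assume (\ref{red}). Put $r_j=2^{j\alpha}(t-s)$. We first show that
\begin{equation}\label{blocks}
|\varphi_j*T_{s,t}f|_p\le Ce^{-cr_j}|\varphi_j*f|_p,\qquad0\le t-s\le T.
\end{equation}
For $j=0,1$ this holds because $T_{s,t}$ is a contraction.

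For $j\ge2$ we have $\varphi_j*T_{s,t}f=k_j*\varphi_j*f$, where $k_j=T_{s,t}(\varphi_{j-1}+\varphi_j+\varphi_{j+1})$. Clearly $|k_j|_1\le C$. The argument leading to (\ref{decay}) gives $a_{s,t}(\xi)\ge(t-s)|\xi|^\alpha/\kappa-1$, so
\[
|\F k_j|\le Ce^{-r_j/(16\kappa)}1_{|\xi|\le2^{j+2}}.
\]
If $V=L_p(U,\Pi)$, then (\ref{blocks}) follows by interpolation between $L_2$ and $L_1$ or $L_\infty$, and by Fubini's theorem.

In the second case it suffices to prove that $|k_j|_1\le Ce^{-cr_j}$. Let $\rho\ge1$. The truncation inequality for characteristic functions gives
\[
(T_{s,t}\check T_{s,t})\{|y|>2^{-j}\rho\}\le C\sup_{|\xi|\le2^j/\rho}\big(1-e^{-2a_{s,t}(\xi)}\big)\le Cr_j\rho^{-\alpha}.
\]
By Fubini's theorem, there is a ball of radius $2^{-j}\rho$ whose complement has $T_{s,t}$-measure at most $Cr_j\rho^{-\alpha}$. The functions $\varphi_j$ are dilates of one Schwartz function. Hence the integral of $|k_j|$ outside a suitable ball of radius $2^{1-j}\rho$ is at most $C(1+r_j)\rho^{-\alpha}$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the integral over this ball is at most $C\rho^{d/2}e^{-r_j/(16\kappa)}$. The choice $\rho=e^{r_j/(16\kappa d)}$ proves (\ref{blocks}).

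Finally, let $y_j=2^{j\beta}|\varphi_j*f|_p$. Since $\sum_jr_j^{1/p}e^{-cr_j}\le C$, H\"older's inequality gives
\[
\Big(\sum_je^{-cr_j}y_j\Big)^p\le C\sum_jr_j^{-(p-1)/p}e^{-cr_j}y_j^p.
\]
The integral of the right side over $t>s$ equals $C\sum_j2^{-j\alpha}y_j^p$. Together with (\ref{blocks}), this proves the statement. \qed

\end{document}
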